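\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ucd}{\underline{\operatorname{cd}}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\egamma}{\underline{\operatorname{E}}\Gamma}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}

\title[Leray numbers and Bredon dimension]{Leray numbers, Bredon dimension and virtually nilpotent towers.}
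\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For groups $\Gamma$ acting geometrically on buildings, and for finite extensions of Bestvina-Brady groups by automorphisms of the defining complex, we prove that $\ucd\Gamma\leq 2\cd_\Q\Gamma-1$ whenever the standard model for $\egamma$ has dimension $\ucd\Gamma\geq1$. The bound does not involve the finite subgroups of $\Gamma$. We also show that there is no bound of this kind in the pronilpotent setting: Bredon classes of arbitrarily large degree survive along towers of virtually nilpotent groups whose ordinary real cohomology is one-dimensional in the limit.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Brown asked whether a virtually torsion free group $\Gamma$ always has a model for $\egamma$ of dimension $\vcd\Gamma$ (\cite{Brown} VIII.11). In algebraic terms, one wants to compare $\vcd\Gamma$ with the Bredon cohomological dimension $\ucd\Gamma$ for the family $\FF$ of finite subgroups. Mart\'inez-P\'erez \cite{MP13} expressed $\ucd\Gamma$ in terms of the posets of finite subgroups and used this to recover the equality of both dimensions for virtually solvable groups. Equality also holds for Coxeter groups and for virtually torsion free chamber transitive lattices of buildings (Degrijse and Mart\'inez-P\'erez \cite{DMP}). It fails in general. Leary and Nucinkis \cite{LN} found finite extensions of products of Bestvina-Brady groups with $\vcd\Gamma=2m$ and $\ucd\Gamma=3m$, and Leary and Petrosyan \cite{LP} obtained the same values for finite extensions of right-angled Coxeter groups.

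The general upper bound is $\ucd\Gamma\leq\vcd\Gamma+\ell$, where $\ell$ is the largest length of a chain of finite subgroups (see \cite{Lueck}, \cite{MP07}). The basic remaining problem is whether there is a bound which does not involve $\ell$. This is closely tied to the conjecture of Kropholler and Mislin that a group acting with finite stabilizers on a finite dimensional contractible complex has a finite dimensional $\egamma$ (see \cite{KM}, \cite{GN}).

We do not settle the conjecture or the general problem. We prove two partial results, which point in opposite directions. The first one concerns the two constructions behind the examples above:
\begin{itemize}
\item[i)] $\Gamma$ acts properly and cocompactly on the Davis realization $X$ of a locally finite building of finite rank, by automorphisms of the building which are allowed to permute the types.

\item[ii)] $[A_L,A_L]\leq\Gamma\leq H_L\rtimes\Aut(L)$, where $A_L$ and $H_L$ are the right-angled Artin group and the Bestvina-Brady group of a finite flag complex $L$. Here $X$ is the universal cover of the Salvetti complex of $A_L$.
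\end{itemize}
In both cases $X$ is a model for $\egamma$, which we call the \emph{standard model}.

\medskip

\noindent{\bf Theorem A. }{\it Let $\Gamma$ and $X$ be as in i) or ii) and assume that $\ucd\Gamma=\dim X\geq1$. Then for any field $k$ and any finite index subgroup $G\leq\Gamma$,
$$\ucd\Gamma\leq 2\cd_kG-1.$$
In particular $\ucd\Gamma\leq2\cd_\Q\Gamma-1$, and $\ucd\Gamma\leq 2\vcd\Gamma-1$ if $\Gamma$ is virtually torsion free.}

\medskip

The hypothesis $\ucd\Gamma=\dim X$ is a real restriction. It does, however, describe how the examples of \cite{LN} and \cite{LP} work: a top dimensional class of $X$ is visible in Bredon cohomology but not in ordinary cohomology. Theorem A says that this method cannot reach the ratio $2$, whichever complexes and finite groups are used. In particular, free products of such examples cannot disprove the Kropholler-Mislin conjecture (Corollary \ref{graphs}).

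The proof rests on an inequality for face numbers, obtained from Castelnuovo-Mumford regularity. The relation between regularity and the virtual cohomological dimension of Coxeter groups is due to Constantinescu, Kahle and Varbaro \cite{CKV2}, who also counted faces in complexes without free faces \cite{CKV1}. Our inequality is of the same type as the inequalities of Eckhoff and Kalai \cite{Kalai}; what matters here is that it holds for every set of top simplices, and not just for the whole complex.

For the second result, let $F$ be free on $x_1,\ldots,x_n$ and let $Q\cong C_2^{n-1}$ be the group of automorphisms of $F$ that invert an even number of generators and fix the others. Put
$$N_c=F/\gamma_{c+1}(F),\qquad \Gamma_c=N_c\rtimes Q.$$
Let $\R_1$ be the Bredon module whose value is the trivial module $\R$ at the trivial subgroup and $0$ at all other finite subgroups.

\medskip

\noindent{\bf Theorem B. }{\it For any $n\geq2$,
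$$\varinjlim_c H^j(N_c,\R)=0\ \text{ for all }j\geq2,\qquad\text{but}\qquad\varinjlim_c H^n_\FF(\Gamma_c,\R_1)\neq0.$$}

Each $\Gamma_c$ satisfies $\ucd\Gamma_c=\vcd\Gamma_c$, and so does the virtually free group $F\rtimes Q$. Yet with these coefficients the tower behaves like a group of virtual dimension one with a Bredon class in degree $n=1+\ell$. So the length $\ell$ cannot be removed from the general bound by an argument that also applies to the limit cohomology of such towers.

\section{Face numbers and Leray numbers.}\label{faces}

\noindent Let $L$ be a finite simplicial complex with vertex set $S$. For $T\subseteq S$, we denote by $L_T$ the full subcomplex spanned by $T$. The \emph{Leray number} of $L$ over a field $k$ is
$$\lambda_k(L)=\max\{j\mid \widetilde H_{j-1}(L_T,k)\neq0\text{ for some }T\subseteq S\},$$
where $\widetilde H_{-1}(\varnothing,k)=k$. Thus $0\leq\lambda_k(L)\leq\dim L+1$. If $L$ is not a simplex, a minimal non-face spans a sphere, so $\lambda_k(L)\geq1$.

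By a \emph{facet} of a simplex we mean a face of codimension one. For a set $\ZZ$ of simplices of the same dimension, $\partial\ZZ$ is the set of all their facets.

\begin{proposition}\label{count} Assume that $\dim L=n-1$ with $n\geq2$, and put $\lambda=\lambda_k(L)$. For any non-empty set $\ZZ$ of $(n-1)$-simplices of $L$,
$$|\partial\ZZ|\geq(n-\lambda)|\ZZ|+\lambda.$$
\end{proposition}
\begin{proof} Extending $k$ does not change $\lambda$, so we may assume that $k$ is infinite. Let $P=k[y_s\mid s\in S]$ and let $R$ be the Stanley-Reisner ring of $L$, i.e., the quotient of $P$ by the monomials whose support is not a simplex. By Hochster's formula \cite{Hochster},
$$\dim_k\operatorname{Tor}^P_i(R,k)_j=\sum_{|T|=j}\dim_k\widetilde H_{j-i-1}(L_T,k).$$
Therefore the Castelnuovo-Mumford regularity of $R$ is $\lambda$.

The ring $R$ has Krull dimension $n$. Hence it is a finitely generated module over a polynomial subring $A=k[\theta_1,\ldots,\theta_n]$ generated by linear forms. Regularity is determined by the local cohomology modules (\cite{Eisenbud} Chapter 4), which are the same over $P$ and over $A$. So $R$ also has regularity $\lambda$ over $A$. In particular, it is generated as an $A$-module by homogeneous elements of degree at most $\lambda$.

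Let $R'$ be the Stanley-Reisner ring of the subcomplex generated by $\ZZ$. We have no control on its regularity. But $R'$ is a quotient of $R$, so it is still generated over $A$ in degrees at most $\lambda$. Let $f_j$ be the number of simplices of this subcomplex having $j$ vertices, so that $f_n=|\ZZ|$ and $f_{n-1}=|\partial\ZZ|$. Counting monomials according to their support gives, for $t\geq1$,
\begin{equation}\label{hilbert}
\dim_kR'_t=\sum_{j=1}^nf_j\binom{t-1}{j-1}.
\end{equation}
The leading term shows that $R'$ has rank $e:=f_n$ over $A$. As $e>0$, the element $1\in R'$ is not $A$-torsion. We may therefore choose $e$ homogeneous elements of $R'$ which are linearly independent over $A$ and have degrees $a_1=0$ and $a_2,\ldots,a_e\leq\lambda$. For large $t$, the free module which they generate has dimension
\begin{equation}\label{free}
\sum_{i=1}^e\binom{t-a_i+n-1}{n-1}=\sum_{j=1}^n\sum_{i=1}^e\binom{n-a_i}{n-j}\binom{t-1}{j-1}
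\end{equation}
in degree $t$. The difference of (\ref{hilbert}) and (\ref{free}) is non-negative for large $t$, and the terms with $j=n$ cancel. Comparing the terms with $j=n-1$ we get
$$f_{n-1}\geq\sum_{i=1}^e(n-a_i)\geq n+(e-1)(n-\lambda)=(n-\lambda)e+\lambda.$$
\end{proof}

\begin{definition} A non-empty set $\ZZ$ of top dimensional simplices of a simplicial complex is \emph{closed} if every element of $\partial\ZZ$ lies in at least two elements of $\ZZ$.
\end{definition}

\begin{corollary}\label{closed} Assume that $\dim L=n-1\geq1$ and that $L$ has a closed set of simplices. Then $n\leq2\lambda_k(L)-1$ for every field $k$.
\end{corollary}
\begin{proof} Let $\ZZ$ be closed. Then $L$ is not a simplex, so $\lambda=\lambda_k(L)\geq1$. Counting incidences gives $2|\partial\ZZ|\leq n|\ZZ|$, whereas $|\partial\ZZ|>(n-\lambda)|\ZZ|$ by Proposition \ref{count}. Thus $n<2\lambda$.
\end{proof}

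\section{Buildings and Bestvina-Brady groups.}\label{groups}

\noindent In this Section we prove Theorem A. In case i), we let $(W,S)$ be the type of the building and $L$ its nerve, whose simplices are the subsets $T\subseteq S$ generating a finite subgroup $W_T$. The space $X$ is the realization of the poset of spherical residues. It has a CAT(0) metric (\cite{Davis} Chapter 18). If all the edges of the Coxeter cells are given the same length, this metric is also invariant under automorphisms that permute the types. So $X$ is a model for $\egamma$. In case ii), $X$ is a CAT(0) cube complex on which $A_L\rtimes\Aut(L)$ acts properly, so the same conclusion holds. In both cases we put
$$n=\dim X=\dim L+1.$$

We first show that, unless $L$ has a closed set of simplices, the top dimension of $X$ is not needed.

\begin{lemma}\label{collapse} Let a group $\Gamma$ act on a poset $\mathcal P$ with $\dim|\mathcal P|=m\geq1$ and with finitely many orbits of $m$-simplices. If $|\mathcal P|$ has no closed set of simplices, then it admits an equivariant deformation retraction onto a subcomplex of dimension less than $m$.
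\end{lemma}
\begin{proof} Let $Y$ be an invariant subcomplex of dimension $m$. Its set of $m$-simplices is not closed, so one of them, say $\sigma$, has a facet $\tau$ lying in no other. Then $\Gamma_\tau\leq\Gamma_\sigma$. Moreover, $\Gamma_\sigma$ fixes the chain $\sigma$ pointwise, so $\Gamma_\tau=\Gamma_\sigma$. We may therefore collapse every $g\sigma$ from its free facet $g\tau$, simultaneously and equivariantly. This removes one orbit of $m$-simplices, and the result follows by induction.
\end{proof}

\begin{lemma}\label{types} Assume that $n\geq2$. Let $\mathcal P$ be either the poset of non-empty simplices of $L$, or the poset of spherical residues of a building whose type has nerve $L$. If $|\mathcal P|$ has a closed set of simplices, then so does $L$.
\end{lemma}
\begin{proof} In the first case, a top simplex of $|\mathcal P|$ is a chain $T_1<\ldots<T_n$, with $T_i=\{s_1,\ldots,s_i\}$ and $T_n$ an $(n-1)$-simplex of $L$. In the second case, it is given by such a chain and a chamber $c$: it consists of the residues of types $\varnothing,T_1,\ldots,T_n$ containing $c$.

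Let $\mathcal Y$ be closed in $|\mathcal P|$ and let $\ZZ$ be the set of the $T_n$ occurring in its elements. For $1\leq i<n$, the facet which omits the term of type $T_i$ lies in exactly one other top simplex, obtained by exchanging $s_i$ and $s_{i+1}$. So $\mathcal Y$ is invariant under all reorderings of $s_1,\ldots,s_n$.

Take $T\in\ZZ$ and a facet $T'$ of $T$. By the above, some element of $\mathcal Y$ has $T_{n-1}=T'$ and $T_n=T$. Omitting its last term gives a facet which lies in a second element of $\mathcal Y$. The last term of this element has a type $T''\neq T$ containing $T'$, and $T''\in\ZZ$. Hence $\ZZ$ is closed.
\end{proof}

\begin{proposition}\label{upper} Let $\Gamma$ be as in i) or ii), with $n\geq2$. If $L$ has no closed set of simplices, then $\ucd\Gamma\leq n-1$.
\end{proposition}
\begin{proof} In case i), Lemmas \ref{collapse} and \ref{types} give a model for $\egamma$ of dimension at most $n-1$.

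In case ii) we may assume that $\Gamma=H_L\rtimes\Aut(L)$, as $\ucd$ does not increase on passing to subgroups. By the same Lemmas, $L$ has an $\Aut(L)$-equivariant deformation retraction onto a complex $L_0$ of dimension at most $n-2$.

Let $h:X\to\R$ be the Morse function of Bestvina and Brady \cite{BB}. It is $\Gamma$-invariant, it takes integer values at the vertices, and all its ascending and descending links are copies of $L$. Exhaust $X$ by the preimages $X_0\subset X_1\subset\ldots$ of intervals, starting with $X_0=h^{-1}(1/2)$ and adding one unit at a time, alternately above and below.

By the Morse Lemma (\cite{BB} Section 2), $X_{j+1}$ deformation retracts onto the union of $X_j$ with a cone on the descending (or ascending) link of each new vertex. The inclusion of this union is a $\Gamma$-homotopy equivalence. Indeed, the stabilizer of a cube fixes its highest vertex and permutes its coordinates. So each fixed point set $X^K$ is an affine cell complex whose vertices are vertices of $X$, and the Morse Lemma applies to it as well.

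Let $M$ be any Bredon module. By excision,
$$H^n_\Gamma(X_{j+1},X_j;M)\cong\prod_vH^n_{\Gamma_v}(CL,L;M)\cong\prod_vH^n_{\Gamma_v}(CL_0,L_0;M)=0.$$
Here $v$ runs over representatives of the orbits of new vertices, $C$ denotes the cone, and all the groups are Bredon cohomology groups. As $\dim X_0\leq n-1$, we deduce that $H^n_\Gamma(X_j;M)=0$ for all $j$. We also deduce that the maps $H^{n-1}_\Gamma(X_{j+1};M)\to H^{n-1}_\Gamma(X_j;M)$ are onto. Milnor's exact sequence now gives $H^n_\Gamma(X;M)=0$. Since $\dim X=n$, this means that $\ucd\Gamma\leq n-1$.
\end{proof}

The next Lemma is well known in substance (see \cite{Davis} Chapter 8, \cite{DMP} and \cite{CKV2}). We give the argument in the generality that we need.

\begin{lemma}\label{lower} Let $\Gamma$ be as in i) or ii) and let $G\leq\Gamma$ have finite index. Then $\lambda_k(L)\leq\cd_kG$ for any field $k$.
\end{lemma}
\begin{proof} We may assume that $\lambda=\lambda_k(L)\geq1$. Choose $T\subseteq S$ with $\widetilde H_{\lambda-1}(L_T,k)\neq0$.

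Let $(W,S)$ be any Coxeter system with nerve $L$, and let $W'$ be a torsion free finite index subgroup consisting of elements of even length. Put $W'_T=W'\cap W_T$. The fundamental chamber $K_T$ of the Davis complex $\Sigma_T$ of $W_T$ is a cone on $\partial K_T\cong L_T$. So there is a relative cycle $z$ with $0\neq[z]\in H_\lambda(K_T,\partial K_T;k)$. Consider the chain
$$\sum_{w\in W'_T\backslash W_T}(-1)^{l(w)}wz$$
in $W'_T\backslash\Sigma_T$, where $l$ is the word length. Every simplex of $\partial K_T$ is fixed by a reflection, so this chain is a cycle. Collapsing the complement of $K_T\smallsetminus\partial K_T$ to a point maps its class to $[z]$. Therefore
\begin{equation}\label{sign}
H_\lambda(W'_T\backslash\Sigma_T,k)\neq0,
\end{equation}
and in particular $d:=\cd_kW'\geq\lambda$.

In case i), let $\Sigma\subseteq X$ be an apartment. As $W'$ acts freely and cocompactly on the contractible complex $\Sigma$, we have $H^d_c(\Sigma,k)=H^d(W',kW')\neq0$. The retraction $X\to\Sigma$ centered at a chamber preserves the gallery distance to that chamber. Since the building is locally finite, this retraction is proper, so $H^d_c(X,k)\neq0$. As $G$ acts properly and cocompactly on $X$, this group is $H^d(G,kG)$ (\cite{Brown} VIII.7). Hence $\cd_kG\geq d\geq\lambda$.

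In case ii), put $A'=[A_L,A_L]$. The quotient $A'\backslash X$ is the set of points of $\R^S$ whose non-integer coordinates are indexed by a possibly empty simplex of $L$. The nearest point projection $\R^S\to[0,1]^T\times\{0\}$ retracts it onto its intersection with this cube. That intersection is $[W_T,W_T]\backslash\Sigma_T$, where $W_T$ is the right-angled Coxeter group of $L_T$ (\cite{Davis} Section 1.2). So (\ref{sign}) gives $\cd_kA'\geq\lambda$. Finally, $\cd_kA'$ is finite and $G\cap A'$ has finite index in $A'$, so $\cd_kG\geq\cd_k(G\cap A')=\cd_kA'$.
\end{proof}

\begin{proof}[Proof of Theorem A] If $n=1$, then $G$ is infinite and $\cd_kG\geq1$, as required. If $n\geq2$, the hypothesis $\ucd\Gamma=n$ and Proposition \ref{upper} imply that $L$ has a closed set of simplices. By Corollary \ref{closed} and Lemma \ref{lower},
$$\ucd\Gamma=n\leq2\lambda_k(L)-1\leq2\cd_kG-1.$$
\end{proof}

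\begin{corollary}\label{graphs} Let $\Gamma$ be the fundamental group of a possibly infinite graph of groups, all of whose vertex groups satisfy the hypothesis of Theorem A. Then $\ucd\Gamma\leq2\cd_\Q\Gamma$. In particular, the Kropholler-Mislin conjecture holds for $\Gamma$.
\end{corollary}
\begin{proof} We may assume that $d=\cd_\Q\Gamma$ is finite. By Theorem A the vertex groups, and hence also the edge groups, have Bredon dimension at most $2d-1$. The Mayer-Vietoris sequence of the Bass-Serre tree (\cite{GN} Section 3) gives $\ucd\Gamma\leq2d$. For the last assertion, note that the rational chain complex of a contractible proper $\Gamma$-complex is a projective resolution of $\Q$, and that $\egamma$ has a finite dimensional model whenever $\ucd\Gamma$ is finite.
\end{proof}

\begin{example} Let $W$ be an infinite finitely generated Coxeter group whose Davis complex has dimension $\vcd W$. Theorem A gives $\vcd W\leq2\cd_\Q W-1$. Equality holds for the right-angled group of a flag triangulation of the projective plane, where $\cd_\Q W=2$ and $\vcd W=3$ (Bestvina and Mess \cite{BM}). Equality in Theorem A also holds for the groups with $\vcd\Gamma=2$ and $\ucd\Gamma=3$ of \cite{LN} and \cite{LP}.
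\end{example}

\section{Towers of virtually nilpotent groups.}\label{towers}

\noindent We now prove Theorem B. The projections $\Gamma_{c+1}\to\Gamma_c$ are injective on finite subgroups. So they pull $\R_1$ back to $\R_1$, and the direct limit in the statement makes sense.

Let $\g_c$ be the free real nilpotent Lie algebra of class $c$ on $X_1,\ldots,X_n$, and let $U_c$ be the corresponding simply connected Lie group. We see $N_c$ as the lattice of $U_c$ generated by the elements $x_i=\exp X_i$. The group $Q$ acts on $\g_c$ by changing the signs of an even number of the $X_i$, and $\Gamma_c$ acts properly on $U_c$. Put $Z_c=N_c\backslash U_c$ and let $Z_c^\sing$ be the set of points of $Z_c$ with non-trivial stabilizer in $Q$. The Bredon cohomology of $U_c$ with coefficients in $\R_1$ is
$$H^*(Z_c/Q,Z_c^\sing/Q;\R)=H^*(Z_c,Z_c^\sing;\R)^Q.$$
So the classifying maps of the $U_c$ give homomorphisms
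\begin{equation}\label{restriction}
H^*_\FF(\Gamma_c,\R_1)\to H^*(Z_c,Z_c^\sing;\R)
\end{equation}
which are compatible with the projections of the tower.

For $K\leq Q$, the fixed subalgebra $\g_c^K$ is rational. Hence $Z_{c,K}:=N_c^K\backslash U_c^K$ is a compact nilmanifold, and it lies in $Z_c^\sing$ if $K\neq1$. Let
$$B_c=\{\eta\in\Lambda^\bullet\g_c^*\mid\eta\text{ restricts to zero on }\g_c^K\text{ for every }1\neq K\leq Q\}.$$
This is a subcomplex of the Chevalley-Eilenberg complex of $\g_c$. We will use Nomizu's theorem \cite{Nomizu}: the inclusion of the invariant forms in the de Rham complex of a compact nilmanifold is a quasi-isomorphism.

\begin{lemma}\label{lie} There are homomorphisms
$$\rho_c:H^*(Z_c,Z_c^\sing;\R)\to H^*(B_c)$$
which are compatible with the projections of the tower, and with the natural maps of both sides to $H^*(Z_c,\R)\cong H^*(\g_c)$.
\end{lemma}
\begin{proof} Let $D$ be a covariant functor from the poset of subgroups of $Q$ to cochain complexes. Form the double complex whose $p$-th column is
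$$\prod_{1=K_0<K_1<\ldots<K_p}D(K_p).$$
Its horizontal differential is the alternating sum of the maps given by omitting one of the non-trivial subgroups of a chain. Let $\Tot D$ be the total complex. There are finitely many columns, so $\Tot$ preserves objectwise quasi-isomorphisms. Moreover, the elements of $D(1)$ which map to zero in every $D(K)$ with $K\neq1$ form a subcomplex of $\Tot D$.

Apply this to the smooth singular cochains of the manifolds $Z_{c,K}$. A cochain on $Z_c$ which vanishes on $Z_c^\sing$ gives an element of the subcomplex just described. By the theorems of de Rham and Nomizu, whose comparison maps are natural in $K$ and $c$, we get a natural homomorphism
$$H^*(Z_c,Z_c^\sing;\R)\to H^*(\Tot D_c),\qquad D_c(K)=\Lambda^\bullet(\g_c^K)^*.$$
It remains to see that the inclusion $B_c\to\Tot D_c$ is a quasi-isomorphism.

Choose a basis of $\g_c$ consisting of eigenvectors for $Q$. For a monomial $\mu$ in the dual basis, let $K_\mu$ be the subgroup of $Q$ fixing each of its factors. Then $D_c(K)$ has as a basis the monomials with $K\leq K_\mu$, and $B_c$ has as a basis those with $K_\mu=1$. So the rows of the double complex split as direct sums indexed by monomials.

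The summand of $\mu$ is the augmented cochain complex of the poset $\{K\mid 1<K\leq K_\mu\}$, shifted by one. If $K_\mu\neq1$, this poset has a maximum and the summand is exact. If $K_\mu=1$, the poset is empty and the summand is $\R\mu$ in column $0$. Thus the horizontal cohomology is exactly $B_c$, as we wanted.
\end{proof}

Let $\omega\in\Lambda^n\g_1^*$ be the form with $\omega(X_1,\ldots,X_n)=1$, and let $\omega_c$ be its pull-back to $\g_c$. For $K\neq1$ we have $\dim\g_1^K\leq n-2$, so $\omega_c$ is a cocycle of $B_c$.

\begin{lemma}\label{volume} The class of $\omega_c$ in $H^n(B_c)$ is non-zero for every $c\geq1$.
\end{lemma}
\begin{proof} Assume that $\omega_c=d\eta$ with $\eta\in B_c$. Evaluating at the generators gives
$$1=\sum_{a<b}(-1)^{a+b}\eta([X_a,X_b],X_1,\ldots,\widehat{X_a},\ldots,\widehat{X_b},\ldots,X_n).$$
Let $t_{ab}\in Q$ be the element which changes the signs of $X_a$ and $X_b$ only. It fixes $[X_a,X_b]$ and all the other generators. So all the arguments in the term of $a<b$ lie in $\g_c^{\langle t_{ab}\rangle}$, where $\eta$ vanishes. Every term is zero, a contradiction.
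\end{proof}

\begin{proof}[Proof of Theorem B] The space $U_1=\R^n$ is a model for $\egamma_1$. The group $Q$ preserves the orientation of the torus $Z_1$, and $\dim Z_1^\sing\leq n-2$. Therefore
$$H^n_\FF(\Gamma_1,\R_1)=H^n(Z_1,Z_1^\sing;\R)^Q\cong H^n(Z_1,\R)\cong\R.$$
Let $\alpha$ be a generator. As it is non-zero in $H^n(Z_1,\R)$, the class $\rho_1(\alpha)$ is a non-zero multiple of $[\omega]$. By naturality, the composition of (\ref{restriction}) and $\rho_c$ takes the pull-back of $\alpha$ to $\Gamma_c$ to a non-zero multiple of $[\omega_c]$. By Lemma \ref{volume}, $\alpha$ survives at every stage, and hence in the direct limit.

For the other assertion, $H^*(N_c,\R)=H^*(\g_c)$ by Nomizu's theorem. Give each $X_i$ weight one. The Chevalley-Eilenberg complex splits according to weights. For $c\geq w$, its part of weight $w$ coincides with that of the free Lie algebra, which has no cohomology in degrees $j\geq2$. So every class of degree $j\geq2$ dies at some later stage.
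\end{proof}

\begin{remark} Theorem B does not give a discrete counterexample. The class $\alpha$ vanishes on $F\rtimes Q$, because this group has Bredon dimension one. The reason for the difference is that the subalgebras $\g_c^K$ are much larger than the centralizers in $F$ would suggest. For example, $t_{ab}$ fixes $[X_a,X_b]$, but it only preserves the commutator of $x_a$ and $x_b$ in $F$ up to conjugacy.
\end{remark}

\end{document}
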